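\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\btheta}{\bar{\theta}}
\newcommand{\toP}{\xrightarrow[n\to\infty]{\PP}}

\title{A short proof of cutoff on sparse random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave, Caputo and Salez showed that the random walk on the directed configuration model with
bounded degrees has a cutoff, with a Gaussian profile, uniformly in the starting vertex. We give a
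short and self-contained proof of this result under the original assumptions. The idea is to
reshuffle the arcs that leave a small ball around the starting vertex together with a fixed reservoir
of arcs. The law of the walk then dominates an average of randomly sampled vectors, to which
Hoeffding's inequality applies. This produces one measure that lies approximately below the law of
the walk for every starting vertex, and therefore below the equilibrium measure as well. Apart from
neighbourhoods of polylogarithmic size, we never explore more than two trajectories.
\end{abstract}

\section{Introduction}

Let each vertex $i$ of $V=\{1,\ldots,n\}$ carry $d_i^+$ \emph{tails} and $d_i^-$ \emph{heads}, where
$\sum_i d_i^+=\sum_i d_i^-=m$. In the \emph{directed configuration model}, a uniformly random
bijection $\omega$ from tails to heads, called the \emph{environment}, defines a multigraph: each
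tail $e$ gives an arc from its own vertex to the vertex $v(\omega(e))$ that carries the head
$\omega(e)$. A \emph{path} is a sequence of consecutive arcs, repetitions being allowed. At each step,
the random walk picks a uniform tail of its current vertex and crosses the corresponding arc. We write
$P$ for its transition matrix. The degrees may depend on $n$, subject to
\begin{equation}\label{eq:sparse}
2\ \le\ d_i^\pm\ \le\ \Delta\qquad (i\in V)
\end{equation}
for some constant $\Delta$. All limits are taken as $n\to\infty$. With high probability (that is, with
probability tending to $1$), $P$ has a unique invariant law $\pi_\star$; this will come out of the
proof, and otherwise $\pi_\star$ may be any invariant law. The object of study is the non-increasing
function
\[
t\ \mapsto\ \cD_i(t):=\|P^t(i,\cdot)-\pi_\star\|_{\textsc{tv}} .
\]
Let $D_1,D_2,\ldots$ be independent copies of $d^+_{v(f)}$, where $f$ is a uniform head. Denote the
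mean and variance of $\ln D_1$ by
\[
\mu:=\frac1m\sum_{i}d_i^-\ln d_i^+,\qquad
\sigma^2:=\frac1m\sum_{i}d_i^-(\ln d_i^+-\mu)^2,
\]
and set $t_\star:=\mu^{-1}\ln n$ and $w_\star:=\sigma\mu^{-3/2}\sqrt{\ln n}$. Our purpose is to give
a new proof of the following two statements, which are Theorems 1 and 2 of Bordenave, Caputo and
Salez \cite{BCS}.

\begin{theorem}[Cutoff]\label{th:cutoff}
Let $t=\lambda t_\star+o(t_\star)$, with $\lambda\ge0$ fixed. Then
\[
\min_{i\in V}\cD_i(t)\toP1\quad\text{if }\lambda<1,\qquad\qquad
\max_{i\in V}\cD_i(t)\toP0\quad\text{if }\lambda>1 .
\]
\end{theorem}

\begin{theorem}[Gaussian profile]\label{th:window}
Suppose that $\sigma^2\gg(\ln\ln n)^2/\ln n$, and let $t=t_\star+\lambda w_\star+o(w_\star)$, with
$\lambda\in\mathbb R$ fixed. Then
\[
\max_{i\in V}\left|\cD_i(t)-\frac1{\sqrt{2\pi}}\int_\lambda^\infty e^{-u^2/2}\,du\right|\toP0 .
\]
\end{theorem}

Both follow from one two-sided estimate. We fix once and for all
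\[
\ell:=\lceil10\log_2\ln n\rceil,\qquad \theta:=\frac{\ln^3n}{n},\qquad \btheta:=\Delta^{2\ell}\theta,
\]
so that $2^\ell\ge\ln^{10}n$ while $\Delta^\ell$ is at most a power of $\ln n$. With
$[x]_+=\max(x,0)$, define
\[
q_t(a):=\EE\,[1-aD_1\cdots D_t]_+\qquad(a>0).
\]

\begin{theorem}[Reduction to an i.i.d.\ product]\label{th:main}
With high probability, the invariant law is unique. Moreover, for any sequence of positive integers
$t=\cO(\ln n)$,
\[
q_t(\btheta)-o_\PP(1)\ \le\ \min_{i\in V}\cD_i(t+2\ell)\ \le\ \max_{i\in V}\cD_i(t+2\ell)\ \le\
q_t(\theta)+o_\PP(1),
\]
where $o_\PP(1)$ stands for a quantity tending to $0$ in probability.
\end{theorem}

The only tools we import are the inequalities of Markov, Chebyshev and Hoeffding, and the central
limit theorem. The paper \cite{BCS} also contains two theorems on the structure of $\pi_\star$, which
we neither use nor reprove.

\section{Related work}

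Cutoff on sparse random graphs was first established by Lubetzky and Sly \cite{LS} in the regular
case, and was extended to general degrees in \cite{BLPS,BS}. In those undirected models the
equilibrium measure is explicit. The directed case, where it is not, was settled in \cite{BCS}. The
upper bound there estimates each entry $P^t(i,j)$ by a sum over \emph{nice paths}. One grows a tree of
up to $\cO(n/\ln n)$ arcs from $i$ in order of decreasing weight, bounds the mass lost to collisions
by Freedman's martingale inequality \cite{Freedman}, explores a backward ball around $j$, and joins
the two by Chatterjee's inequality for random permutations \cite{Chatterjee}. A separate argument,
with about $\ln^2n$ simultaneous walks, controls path weights uniformly in $i$. This scheme has been
adapted to sparse stochastic matrices \cite{BCS2}, heavy-tailed in-degrees \cite{CCPQ} and Chung--Lu
digraphs \cite{BP}. For permuted bistochastic chains, Ben-Hamou and Peres \cite{BHP} use a variant
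with two trees of depth $t/2$, which also relies on both inequalities and on many simultaneous walks.
These are the closest proofs we know of. The argument below needs none of the steps just listed: the
averaging takes place at step $\ell$ of the walk, and one application of Hoeffding's inequality gives
uniformity in $i$ for the upper and the lower bound together.

Several ingredients are borrowed. The idea of first moving to a \emph{root}, that is, a vertex with a
tree-like neighbourhood, is from \cite{LS}. Lemmas \ref{lm:collisions} and \ref{lm:roots} are versions
of statements in \cite[Section 3.2]{BCS}, and we include their proofs. Generating two walks together
with the environment, and reaching $\pi_\star$ by convexity, are also devices of \cite{BCS}; the
uniqueness argument is as in \cite{BCS2}. Bounding total variation through a common minorant is
Doeblin's classical method. Finally, the fact that a few randomly sampled rows of a stochastic matrix,
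suitably truncated, approximate the average row is the \emph{soft covering} principle of information
theory \cite{Wyner,HV}. Our use of a tail bound for each coordinate followed by a union bound
parallels Cuff's proof of it \cite{Cuff}. What we add is the reshuffling of
Section \ref{sec:transfer}, which makes this principle applicable to the walk, and the resulting
route to both bounds.

\section{Proof outline and main ingredients}

From now on, $t=\cO(\ln n)$ is a positive integer and $n$ is large. Minima, positive parts and
inequalities between vectors are understood coordinatewise.

\subsection{Comparison with a reference walk}

Fix an arbitrary deterministic set $R$ of $r:=\lceil\sqrt n\rceil$ tails, the \emph{reservoir}, and
let
\[
\rho:=\frac1r\sum_{e\in R}\delta_{v(\omega(e))}.
\]
We compare every starting vertex with this one initial law. From each row of $P^t$ we retain the part
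lying below height $\theta$, which will give the upper bound, and the total mass lying above height
$\btheta$, which will give the lower bound. Precisely, for a probability measure $\alpha$ on $V$,
define a vector $\Phi(\alpha)$ indexed by $V\cup\{\dagger\}$ by
\begin{equation}\label{eq:Phi}
\Phi_y(\alpha):=\sum_{z\in V}\alpha(z)\left(P^t(z,y)\wedge\theta\right)\quad(y\in V),\qquad
\Phi_\dagger(\alpha):=\sum_{z\in V}\alpha(z)\sum_{y\in V}\left[P^t(z,y)-\btheta\right]_+ .
\end{equation}
The map $\Phi$ is linear, and $\|\Phi(\alpha)\|_1\le1$ because $\theta\le\btheta$. The proof rests on
two propositions.

\begin{proposition}[The reference walk]\label{pr:reference}
We have
\[
\sum_{y\in V}\Phi_y(\rho)=1-q_t(\theta)+o_\PP(1)\qquad\text{and}\qquad
\Phi_\dagger(\rho)=q_t(\btheta)+o_\PP(1).
\]
Moreover, let $\kappa$ be the maximum, over all sets $S$ of at most $\Delta^\ell$ tails, of the
probability given $\omega$ that the walk started from $\rho$ uses a tail of $R\cup S$ during its first
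$t$ steps. Then $\kappa=o_\PP(1)$.
\end{proposition}

\begin{proposition}[Transfer to every starting vertex]\label{pr:transfer}
We have
\[
\varepsilon_t:=\max_{i\in V}\left\|\left[\Phi(\rho)-\Phi\left(P^{2\ell}(i,\cdot)\right)\right]_+\right\|_1\toP0 .
\]
\end{proposition}

The first proposition involves no union bound over starting vertices, and a second moment computation
suffices (Section \ref{sec:reference}). The second is the heart of the matter
(Section \ref{sec:transfer}). We deduce Theorem \ref{th:main} from them in Section \ref{sec:main}, and
Theorems \ref{th:cutoff} and \ref{th:window} in Section \ref{sec:end}.

\subsection{Collisions and roots}

The environment may be revealed one tail at a time, in any adaptive order, each tail being matched to
a uniform head among those still free. An \emph{exploration} starts with one discovered vertex and only
matches tails of discovered vertices; the vertex of each chosen head becomes discovered. A matching is
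a \emph{collision} if that vertex had been discovered before. The arcs that are not collisions form a
tree directed away from the initial vertex, and in such a tree a path is determined by its two
endpoints.

\begin{lemma}[Collision bound]\label{lm:collisions}
An exploration with at most $k\le m/2$ matchings has $b$ or more collisions with probability at most
$(2\Delta k^2/m)^b$.
\end{lemma}

\begin{proof}
Before each matching, at most $k$ vertices are discovered and at least $m/2$ heads are free. The
conditional probability of a collision is thus at most $2\Delta k/m$. Sum over the at most $k^b$
choices of $b$ steps.
\end{proof}

Call $x\in V$ a \emph{root} if the paths of length less than $\ell$ from $x$, the empty path included,
all have different endpoints. Let $V_\star$ be the set of roots.

\begin{lemma}[Reaching a root]\label{lm:roots}
With high probability, $P^\ell(i,V\setminus V_\star)\le2^{-\ell}$ for all $i\in V$.
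\end{lemma}

\begin{proof}
Explore breadth-first the tails of all vertices at distance less than $2\ell$ from $i$. This takes at
most $2\Delta^{2\ell}$ matchings, so two collisions occur with probability $o(1/n)$. With high
probability, therefore, for every $i$ the explored graph is a tree, possibly with one extra arc $g$.

Suppose that a path $\mathfrak p$ of length $\ell$ from $i$ ends at a vertex $x\notin V_\star$. Two
different paths of length less than $\ell$ from $x$ share their endpoint, so one of them uses $g$.
Hence $\mathfrak p$ extends to a path of the explored graph whose last arc is $g$. Such a path has a
forced form: it follows the tree from $i$ to the start of $g$, crosses $g$, and then some number of
times follows the tree back to the start of $g$ and crosses $g$ again. Of any two such paths, one is a
prefix of the other. So there is at most one possible $\mathfrak p$, and the walk follows it with
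probability at most $2^{-\ell}$.
\end{proof}

\section{Proof of Proposition \ref{pr:reference}}\label{sec:reference}

A walk $X=(X_0,\ldots,X_t)$ started from $\rho$ is obtained by crossing a uniform tail of $R$ to
arrive at $X_0$, and then making $t$ steps. Write $\EE_\omega$ for expectation over the walk, given
$\omega$.

\paragraph{Two independent walks.}
Let $X$ and $Y$ be two such walks, independent given $\omega$. Generate them one after the other,
matching tails only when they are crossed. To match a tail, take the next term of an i.i.d.\ sequence
$f_1,f_2,\ldots$ of uniform heads, skipping those already matched. Let $A$ be the event that the two
initial tails differ, and that $v(f_1),\ldots,v(f_{2t+2})$ are distinct vertices carrying no tail of
$R$. Then
\[
\eta:=\PP(A^c)\ \le\ \frac1r+\frac{(2t+2)^2\Delta}{m}+\frac{(2t+2)r\Delta}{m}\ =\
\cO\left(\frac{\ln n}{\sqrt n}\right).
\]
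On $A$, every crossing uses a new tail and no head is skipped, so that
\begin{equation}\label{eq:iid}
(X_0,\ldots,X_t,Y_0,\ldots,Y_t)=\left(v(f_1),\ldots,v(f_{2t+2})\right).
\end{equation}
In particular, on $A$, no tail of $R$ is used after the two initial crossings, and $X_s\neq Y_s$ for
all $s\le t$. The latter gives $\EE\|\rho P^s\|_2^2=\PP(X_s=Y_s)\le\eta$. Given $\omega$, any specified
tail is used at step $s+1$ with probability at most $\|\rho P^s\|_\infty\le\|\rho P^s\|_2$.
Consequently,
\[
\EE[\kappa]\ \le\ \eta+\Delta^\ell\sum_{s=0}^{t-1}\EE\|\rho P^s\|_2\ \le\ \eta+\Delta^\ell t\sqrt\eta
\ \longrightarrow\ 0 .
\]

\paragraph{The mass above a given height.}
Let $a\in\{\theta,\btheta\}$. The function $\varphi(u):=[1-a/u]_+$ on $(0,\infty)$ takes values in
$[0,1]$ and is $(1/a)$-Lipschitz. Set
\[
H(a):=\sum_{z\in V}\rho(z)\sum_{y\in V}\left[P^t(z,y)-a\right]_+
=\EE_\omega\left[\varphi\left(P^t(X_0,X_t)\right)\right].
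\]
Since $\sum_{y\in V}\Phi_y(\rho)=1-H(\theta)$ and $\Phi_\dagger(\rho)=H(\btheta)$, it remains to show
that $H(a)=q_t(a)+o_\PP(1)$.

Let $W:=1/(d^+_{X_0}\cdots d^+_{X_{t-1}})$. Given $\omega$ and the path of $X$, the difference
$P^t(X_0,X_t)-W\ge 0$ is the probability that a second walk from $X_0$ reaches $X_t$ at time $t$ along
a different path. Revealing the initial arc and these two paths is an exploration with at most $2t+1$
matchings, and the event just described forces a collision. By Lemma \ref{lm:collisions},
\[
\EE\left|H(a)-\EE_\omega[\varphi(W)]\right|\ \le\ \frac1a\,\EE\left[P^t(X_0,X_t)-W\right]\ \le\
\frac{2\Delta(2t+1)^2}{\theta m}\ =\ \cO\left(\frac1{\ln n}\right).
\]
Finally, the out-degrees of the vertices on the right of \eqref{eq:iid} are independent copies of
$D_1$. Hence the random variable $\EE_\omega[\varphi(W)]$ has first moment $q_t(a)+\cO(\eta)$ and,
using both walks, second moment $q_t(a)^2+\cO(\eta)$. Chebyshev's inequality concludes the proof. \qed

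\section{Proof of Proposition \ref{pr:transfer}}\label{sec:transfer}

We use Hoeffding's inequality \cite[Theorem 2]{Hoeffding} in the following form. If $(Z_e)_{e\in S}$
are independent variables in $[0,c]$ with common mean $\bar z$, and $\w$ is a probability vector on the
finite set $S$, then for all $u>0$,
\begin{equation}\label{eq:hoeffding}
\PP\left(\sum_{e\in S}\w(e)Z_e\le\bar z-cu\right)\ \le\ \exp\left(-\frac{2u^2}{\sum_{e}\w(e)^2}\right).
\end{equation}

\paragraph{Reshuffling.}
Fix $x\in V$. Condition on $x$ being a root, and on the tree formed by the paths of length less than
$\ell$ from $x$. This amounts to prescribing $\omega$ on the set $T$ of tails used by these paths. Let
$S$ be the set of tails of the vertices at depth $\ell-1$ in the tree. The sets $S$ and $T$ are
disjoint, and each has at most $\Delta^\ell$ elements. The probability $\w(e)$ that the walk from $x$
uses $e\in S$ at step $\ell$ is determined by the tree, and
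\[
P^\ell(x,\cdot)=\sum_{e\in S}\w(e)\,\delta_{v(\omega(e))},\qquad
\sum_{e\in S}\w(e)^2\le\max_{e\in S}\w(e)\le2^{-\ell}\le\frac1{\ln^{10}n}.
\]
Now pool $S$ with the reservoir: put
\[
U:=S\cup(R\setminus T),
\]
and condition further on \emph{all} values of $\omega$ outside $U$. The set $F:=\omega(U)$ is then
known, and the only randomness left is a uniform bijection from $U$ to $F$.

Let $\trho$ be the law of $v(f)$ for $f$ uniform in $F$. Let $K\le P$ be the sub-stochastic matrix of
the walk killed as soon as it picks a tail of $U$, and define $\tPhi$ by \eqref{eq:Phi} with $K^t$ in
place of $P^t$. Note that $\tPhi(\alpha)\le\Phi(\alpha)$ for every $\alpha$. The point of these
definitions is that $\trho$, $K$ and the map $\tPhi$ are determined by the conditioning.

\paragraph{Sampling.}
For each coordinate $j\in V\cup\{\dagger\}$, we have
\[
\tPhi_j\left(P^\ell(x,\cdot)\right)=\sum_{e\in S}\w(e)\,h_j(\omega(e)),\qquad\text{where}\quad
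h_j(f):=\tPhi_j\left(\delta_{v(f)}\right).
\]
The function $h_j$ is now deterministic, and its average over $F$ is $\tPhi_j(\trho)$. It takes values
in $[0,c_j]$, where $c_j=\theta$ for $j\in V$ and $c_\dagger=1$. The family $(\omega(e))_{e\in S}$ is
distributed as an i.i.d.\ uniform sample from $F$, conditioned on having no repetition. As
$|F|\ge r-\Delta^\ell\ge|S|^2$, the absence of repetition has probability at least $1/2$, so this
conditioning at most doubles probabilities. Apply \eqref{eq:hoeffding} with $u=1/\ln^4n$ and sum over
$j$. Outside an event of conditional probability at most $2(n+1)e^{-2\ln^2n}$, we obtain
\begin{equation}\label{eq:sampling}
\Phi_j\left(P^\ell(x,\cdot)\right)\ \ge\ \tPhi_j\left(P^\ell(x,\cdot)\right)\ \ge\
\tPhi_j(\trho)-\frac{c_j}{\ln^4n}\qquad\text{for all }j\in V\cup\{\dagger\}.
\end{equation}

\paragraph{Back to the reference walk.}
The next two bounds hold for every $\omega$ compatible with the conditioning. First, $U$ and $R$ differ
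by at most $2\Delta^\ell$ tails, so
\[
\|\tPhi(\rho)-\tPhi(\trho)\|_1\ \le\ \|\rho-\trho\|_1\ \le\ \frac{4\Delta^\ell}{r}.
\]
Second, the functions $p\mapsto p\wedge\theta$ and $p\mapsto[p-\btheta]_+$ are non-decreasing and their
sum is $1$-Lipschitz, so
\[
\|\Phi(\rho)-\tPhi(\rho)\|_1\ \le\ \sum_{z,y\in V}\rho(z)\left(P^t(z,y)-K^t(z,y)\right)\ \le\ \kappa .
\]
Indeed, the double sum is the probability that the walk from $\rho$ uses a tail of $U\subseteq R\cup S$
within $t$ steps. Since $\sum_jc_j=1+\ln^3n$, we see that \eqref{eq:sampling} implies
\begin{equation}\label{eq:root}
\left\|\left[\Phi(\rho)-\Phi\left(P^\ell(x,\cdot)\right)\right]_+\right\|_1\ \le\
\xi:=\kappa+\frac{4\Delta^\ell}{r}+\frac{1+\ln^3n}{\ln^4n}.
\end{equation}
The variable $\xi$ does not depend on $x$, and it is $o_\PP(1)$ by Proposition \ref{pr:reference}.

Averaging over the conditioning, the probability that $x$ is a root violating \eqref{eq:root} is at
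most $2(n+1)e^{-2\ln^2n}=o(1/n)$. With high probability, then, \eqref{eq:root} holds for all roots. At
any other vertex, its left-hand side is at most $1$. Since
$\Phi(P^{2\ell}(i,\cdot))=\sum_xP^\ell(i,x)\,\Phi(P^\ell(x,\cdot))$, convexity and
Lemma \ref{lm:roots} give $\varepsilon_t\le\xi+2^{-\ell}$ with high probability. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\paragraph{Upper bound.}
Consider the measure $\nu:=(\Phi_y(\rho))_{y\in V}$. It satisfies $\nu\le\theta$, and
$\|\nu\|_1=1-q_t(\theta)+o_\PP(1)$ by Proposition \ref{pr:reference}. By \eqref{eq:Phi}, we have
$P^{t+2\ell}(i,y)\ge\Phi_y(P^{2\ell}(i,\cdot))$. Thus
$\|[\nu-P^{t+2\ell}(i,\cdot)]_+\|_1\le\varepsilon_t$ for every $i$, and by convexity
\begin{equation}\label{eq:doeblin}
\left\|\left[\nu-\alpha P^{t+2\ell}\right]_+\right\|_1\le\varepsilon_t
\qquad\text{for every initial law }\alpha .
\end{equation}
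For any two initial laws $\alpha$ and $\beta$, it follows that
\begin{equation}\label{eq:overlap}
\left\|\alpha P^{t+2\ell}-\beta P^{t+2\ell}\right\|_{\textsc{tv}}
=1-\left\|\alpha P^{t+2\ell}\wedge\beta P^{t+2\ell}\right\|_1\ \le\ 1-\|\nu\|_1+2\varepsilon_t
\ =\ q_t(\theta)+o_\PP(1).
\end{equation}
The choice $\alpha=\delta_i$, $\beta=\pi_\star$ is the desired upper bound.

\paragraph{The equilibrium measure.}
In this paragraph only, take $t=\lceil\log_2n\rceil$. Then $\theta D_1\cdots D_t\ge1$, so
$q_t(\theta)=0$. A finite chain with several invariant laws has two with disjoint supports, and
\eqref{eq:overlap} rules this out with high probability. Moreover, $\nu\le\theta$ and
\eqref{eq:doeblin} with $\alpha=\pi_\star$ give
\begin{equation}\label{eq:flat}
\sum_{y\in V}\left[\pi_\star(y)-\theta\right]_+\ \le\ 1-\|\pi_\star\wedge\nu\|_1\ \le\
1-\|\nu\|_1+\varepsilon_t\ =\ o_\PP(1).
\end{equation}

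\paragraph{Lower bound.}
Return to a general $t=\cO(\ln n)$. The function $p\mapsto[p-\theta]_+$ is superadditive on
$[0,\infty)$, and each non-zero entry of $P^{2\ell}$ is at least $\Delta^{-2\ell}=\theta/\btheta$.
Hence
\[
\left[P^{t+2\ell}(i,y)-\theta\right]_+\ \ge\ \sum_{z\in V}\left[P^{2\ell}(i,z)P^t(z,y)-\theta\right]_+
\ \ge\ \sum_{z\in V}P^{2\ell}(i,z)\left[P^t(z,y)-\btheta\right]_+ .
\]
The sum over $y$ of the right-hand side is $\Phi_\dagger(P^{2\ell}(i,\cdot))$, which is at least
$\Phi_\dagger(\rho)-\varepsilon_t$. Therefore, for every $i\in V$,
\[
\cD_i(t+2\ell)=\sum_{y\in V}\left[P^{t+2\ell}(i,y)-\pi_\star(y)\right]_+\ \ge\
\Phi_\dagger(\rho)-\varepsilon_t-\sum_{y\in V}\left[\pi_\star(y)-\theta\right]_+ .
\]
By Propositions \ref{pr:reference} and \ref{pr:transfer} and by \eqref{eq:flat}, this lower bound
equals $q_t(\btheta)-o_\PP(1)$. \qed

\section{Proof of Theorems \ref{th:cutoff} and \ref{th:window}}\label{sec:end}

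As $\cD_i$ is non-increasing, we may assume $\lambda>0$ in Theorem \ref{th:cutoff}. Also,
$\ln2\le\mu\le\ln\Delta$ and $\sigma\le\ln\Delta$, so in both theorems $t$ is of order $\ln n$. We apply
Theorem \ref{th:main} at time $s:=t-2\ell$. It is enough to show that $q_s(a)$ has the announced limit
for both $a=\theta$ and $a=\btheta$.

Let $\cE$ be an independent exponential variable with mean one, so that $[1-b]_+=\PP(b<e^{-\cE})$ for
$b\ge0$. Put $\Sigma_s:=\sum_{k=1}^s(\ln D_k-\mu)$. For both values of $a$, we have
$\ln(1/a)=\mu t_\star+\cO(\ln\ln n)$, and hence
\begin{equation}\label{eq:clt}
q_s(a)=\PP\Big(\Sigma_s+\cE<\mu(t_\star-t)+\cO(\ln\ln n)\Big).
\end{equation}

In Theorem \ref{th:cutoff}, the threshold in \eqref{eq:clt} is $(1-\lambda+o(1))\ln n$, whereas
$\Sigma_s+\cE$ has mean $1$ and variance $\cO(\ln n)$. By Chebyshev's inequality, $q_s(a)$ tends to $1$
if $\lambda<1$ and to $0$ if $\lambda>1$.

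In Theorem \ref{th:window}, we have $s\sim t_\star$ and $\mu w_\star=\sigma\sqrt{t_\star}\gg\ln\ln n$.
The threshold is thus $(-\lambda+o(1))\sigma\sqrt s$, and $\cE/(\sigma\sqrt s)$ tends to $0$ in
probability. The terms of $\Sigma_s$ are uniformly bounded and $\sigma\sqrt s\to\infty$, so by
Lindeberg's theorem $\Sigma_s/(\sigma\sqrt s)$ converges in law to a standard Gaussian variable $N$.
We conclude that
\[
q_s(a)\ \longrightarrow\ \PP(N<-\lambda)=\frac1{\sqrt{2\pi}}\int_\lambda^\infty e^{-u^2/2}\,du,
\]
as required. \qed

\end{document}
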